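# Doubling and Poincaré on tamed spaces: a short elliptic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun, Rigoni, Rose and Tewodrose proved volume doubling and a Poincaré inequality for metric measure spaces tamed by a measure in the extended Kato class. We derive their theorem from one inequality for the resolvent of the original Laplacian. The proof uses no time change, heat kernel, Li–Yau inequality or RCD theory. It also works under weaker hypotheses.

## 1. Introduction

Throughout, $(M,d,m)$ is a complete, separable, locally compact length space with a finite Radon measure of full support, and it is infinitesimally Hilbertian. Write $V(o,r)=m(B(o,r))$. *Doubling at scale $\rho$ and dimension $N$* and the *Poincaré inequality at scale $\rho$* mean, respectively,
$$V(o,R)\le c_0(R/r)^N\,V(o,r),\qquad \inf_{a\in\mathbb R}\int_{B(o,r)}|\varphi-a|^2\,dm\le c_1r^2\int_{B(o,c_2r)}|\nabla\varphi|^2\,dm$$
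for all $o\in M$, $0<r\le R\le\rho$ and $\varphi\in W^{1,2}$. The taming condition $\mathrm{BE}(-\kappa,n)$ of Erbar–Rigoni–Sturm–Tamanini [ERST] and the Kato constant $k_T$ are recalled in Section 2.

### Previous results

Rose [R] and Carron [C] treated closed manifolds with small Kato constant by Li–Yau estimates. Carron–Mondello–Tewodrose [CMT] treated complete manifolds with $(n-2)k_T<1$ by a time change to an RCD space. For tamed spaces the best known result is the following.

> **Theorem** (Braun–Rigoni–Rose–Tewodrose [BRRT, Theorem 1.1]). Suppose that $M$ has a heat kernel, that its intrinsic distance is $d$, and that it has the bounded interpolation property. Assume $\mathrm{BE}(-\kappa,n)$ and $k_T\le\delta<1\wedge\frac1{2|n-2|}$. Then, for some $c(\delta,n)\ge1$ and $N(\delta,n)\ge n$, doubling and Poincaré hold at scale $\frac{T}{2\delta N}\wedge\frac{\operatorname{diam}M}{c}$ and dimension $N$.

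The only proof I know is theirs. It constructs a gauge function and a time change, and transforms the Bochner inequality. On the new space it establishes a heat kernel, a Li–Yau inequality, a Harnack inequality, exponential integrability and two-sided kernel bounds. Doubling and Poincaré are then deduced and transferred back.

The later steps can be shortened by quoting RCD theory, as in [CMT], or the consequences of Li–Yau inequalities proved by Baudoin–Yang [BY]. That moves the work into the references and still requires the time change.

### What is new

We replace bounded interpolation by the Sobolev-to-Lipschitz property, in this form:

**(SL)** If $f\in W^{1,2}$ and $|\nabla f|\le L$, then the essential oscillation of $f$ on any ball of radius $r$ is at most $2rL$.

**Theorem 1.** *Assume* (SL), $\mathrm{BE}(-\kappa,n)$ *with $1\le n<\infty$, and $k_T\le\delta<1$. There are $c,C>0$, depending only on $n$ and $\delta$, such that the following hold with $r_0=c\sqrt T$.*

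**(a)** *The Poincaré inequality holds at scale $r_0$, with $c_1=c_2=C$.*

**(b)** *If $(n-2)\delta<1$, then $V(o,R)\le Ce^{CR/r}V(o,r)$ for all $o\in M$, $0<r\le r_0$ and $R\ge r$.*

**(c)** *If $(n-2)\delta<1$, there is $N=N(n,\delta)\ge n$ such that doubling with dimension $N$ and Poincaré hold at every finite scale $\rho$. The constants depend only on $n$, $\delta$ and $\rho^2/T$. If $\delta=0$, they depend only on $n$, and $\rho=\infty$ is allowed.*

Bounded interpolation implies (SL), as shown in Section 2, so (c) contains the theorem of [BRRT]. Its constants are uniform over the class of spaces, as their precompactness application requires.

The hypotheses on the heat kernel and the intrinsic distance are not used. The condition $|n-2|\delta<\frac12$ is relaxed to $(n-2)\delta<1$, and in (a) it disappears. The theorem of [BRRT] prescribes no value of $N$, but their Section 4 states that $N\to n$ as $\delta\to0$. An appendix, not needed for Theorem 1, recovers this too.

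The proof rests on one gradient inequality (Lemma 3), used twice. Applied to $(1-t\Delta)^{-1}g$, it gives two linear estimates, and Poincaré follows from one choice of test function, without doubling. Applied to $\log u$, where $u$ solves a linear Schrödinger equation, it gives a Harnack inequality. Doubling then follows by integrating that equation over $M$.

**Borrowed ideas.** Lemma 2 is the self-improvement argument of Bakry [Ba] and Savaré [Sa]; see [ERST, Br] for tamed spaces. We prove the part we need. Estimating $\nabla\log u$ by Bochner's inequality goes back to Yau and Cheng–Yau [CY]. Section 5 localizes an idea from Ledoux's proof of Buser's inequality [L] and ends with Maz'ya's truncation [M]. In related work, [BY] derives Poincaré from a semigroup gradient bound together with doubling, and [GHH] uses resolvent smoothing on graphs.

## 2. The hypotheses

Write $W=W^{1,2}$, $\Gamma f=\Gamma(f,f)=|\nabla f|^2$ and $\mathcal E(f,g)=\int\Gamma(f,g)$. Integrals and pointwise statements refer to $m$ unless indicated otherwise.

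We use the standard first-order calculus. In particular, $\mathcal E$ is a regular, strongly local Dirichlet form with generator $\Delta\le0$, and bounded Lipschitz functions are dense in $W$. Elements of $W$ are taken quasi-continuous.

The resolvent $J_t=(1-t\Delta)^{-1}$ is symmetric, preserves positivity and fixes constants. It therefore acts on every $L^p$ and satisfies Jensen's inequality. We have $t\Delta J_tg=J_tg-g$, that is,
$$\int\phi\,J_tg+t\,\mathcal E(\phi,J_tg)=\int\phi g\qquad(\phi\in W,\ g\in L^2).\tag{1}$$

**Taming.** Let $\kappa\ge0$ be a measure charging no polar set. Let $H=\Delta^{2\kappa}$ be the generator of the form $\mathcal E(\phi,\phi)-2\int\phi^2d\kappa$, which is closed and bounded below on $W$, as in [BRRT, §2]. The condition $\mathrm{BE}(-\kappa,n)$, which [BRRT] take from [ERST, Definition 3.5], reads
$$\frac12\int\Gamma f\;H\phi\ \ge\ \int\phi\Big(\Gamma(f,\Delta f)+\frac{(\Delta f)^2}{n}\Big)\tag{2}$$
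for $f\in D(\Delta)$ with $\Delta f\in W$, and $0\le\phi\in D(H)$ with $\phi,H\phi\in L^\infty$. In [BRRT] the left side is written after an integration by parts.

The definition in [ERST] includes *2-moderateness*: the Feynman–Kac semigroup $e^{tH}$ is bounded on $L^\infty$, uniformly for $t\le1$. This is what supplies the test functions $\phi$. Thus, for $t$ below some $t_*>0$, the operator $S_t=(1-tH)^{-1}$ preserves positivity and boundedness. None of our constants depends on $t_*$ or on these bounds.

Since (2) weakens as $n$ grows, we may assume $n>1$.

**The Kato bound.** Let $A$ be the additive functional of $\kappa$. The condition $k_T\le\delta$ means that $\mathbb E_zA_T\le\delta$ for quasi-every $z$. For bounded $\psi\ge0$, the Revuz formula [FOT, Theorem 5.1.3] and the Markov property give
$$t\int J_t\psi\,d\kappa=\int\psi(z)\,\mathbb E_z\Big[\int_0^\infty e^{-s/t}dA_s\Big]dm(z)\le\frac{\delta}{1-e^{-T/t}}\int\psi .$$

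Fix $p>1$ and $\eta>\delta$ with $p\eta<1$. If $(n-2)\delta<1$, choose them so that also $p>n-2$. With $t_0$ a small multiple of $T$, we obtain
$$t\int J_t\psi\,d\kappa\le\eta\int\psi\qquad(0<t\le t_0).\tag{3}$$
In particular $\kappa$ is finite. From now on, $c$ and $C$ denote positive constants depending only on $n$ and $\delta$.

**Bounded interpolation implies (SL).** Take sets $E_0,E_1\subset B(o,r)$ of positive measure. Bounded interpolation gives a probability measure on geodesics that joins the normalized restrictions of $m$ to $E_0$ and $E_1$, and whose time marginals have uniformly bounded densities. This is a test plan, and its curves have length at most $2r$. By the definition of weak upper gradients, the averages of $f$ over $E_0$ and $E_1$ differ by at most $2rL$. This proves (SL).

## 3. The gradient inequality

Set
$$\mathcal L=\{g\in W: g,\Gamma g\in L^\infty\},\qquad \mathcal A=\{f\in\mathcal L\cap D(\Delta):\Delta f\in W\cap L^\infty\}.$$
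For $f\in\mathcal A$ we always write
$$w=|\nabla f|,\qquad L=\|w\|_\infty,\qquad y=\Delta f .$$
We show next that $w^2\in W$, so on $\{w>0\}$ we can also define
$$x=\frac{\Gamma(f,w^2)}{2w^2},\qquad G=\frac{\Gamma(w^2)}{4w^2}\ \ge\ x^2 .$$
On a manifold, $G=|\nabla w|^2$, and $x$ is the second derivative of $f$ in the direction of its gradient.

**Lemma 2 (Bochner calculus).**

*(i) $J_t\mathcal L\subset\mathcal A$ for $t<t_*$. Hence $\mathcal A$ is dense in $W$.*

*(ii) For $f\in\mathcal A$ we have $w^2\in W$, and there is a finite measure $\mu_f\ge\frac{y^2}{n}\,m$ such that*
$$\int\phi\,d\mu_f=-\frac12\mathcal E(w^2,\phi)+\int\phi w^2d\kappa-\int\phi\,\Gamma(f,y)\qquad(\phi\in W).\tag{4}$$

*(iii) The density $\gamma$ of the absolutely continuous part of $\mu_f$ satisfies*
$$\gamma\ge G+\frac{(y-x)^2}{n-1}\quad\text{on }\{w>0\}.\tag{5}$$

*Proof.* (i) Use (2) with $f=J_tg$ and $\phi=S_t\psi$, where $0\le\psi\in L^\infty$. Since $t\Delta f=f-g$ and $tH\phi=\phi-\psi$,
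$$\int\psi\,\Gamma f\le\int\phi\,\big(2\Gamma(f,g)-\Gamma f\big)\le\int\phi\,\Gamma g .$$
So $\Gamma f\le S_t\Gamma g$ is bounded, and $f\in\mathcal A$. Density follows because $J_tg\to g$ in $W$ as $t\to0$.

(ii) Taking $\phi=S_t(w^2)$ in (2) shows that $\langle w^2,-HS_t(w^2)\rangle$ stays bounded above as $t\to0$. By the spectral theorem, $w^2$ lies in the form domain $W$.

Now test (2) with $S_t\phi$, where $0\le\phi\in W\cap L^\infty$, and let $t\to0$. The right side of (4) is then at least $\frac1n\int\phi y^2$. A positive continuous linear functional on $W$ is integration against a Radon measure charging no polar set [FOT, Theorems 2.2.1 and 2.2.2]. This measure is finite because $1\in W$.

(iii) By (ii), $\mathcal A$ is an algebra, and $\Gamma(f,g)$ has a measure-valued Laplacian for $f,g\in\mathcal A$. Formula (4) says that $\mu_f=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)\,m+\Gamma f\,\kappa$.

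Expand $\Gamma(fg)=g^2\Gamma f+2fg\,\Gamma(f,g)+f^2\Gamma g$ and use $\Delta(hk)=h\Delta k+k\Delta h+2\Gamma(h,k)$. By the Leibniz rule for $\Gamma$, the latter remains valid when $h\in\mathcal A$ and $k\in W\cap L^\infty$ has a measure-valued Laplacian. Writing $\mu_{f,g}$ for the polarization of $\mu_f$, we get
$$\mu_{fg}=g^2\mu_f+2fg\,\mu_{f,g}+f^2\mu_g+2\big[g\,\Gamma(g,\Gamma f)+f\,\Gamma(f,\Gamma g)+\Gamma f\,\Gamma g+\Gamma(f,g)^2\big]m .$$

Apply the lower bound in (ii) to $(f-a)(g-b)$ for all rational $a,b$, and take absolutely continuous parts. At almost every point $z$ we may let $a\to f(z)$ and $b\to g(z)-1$. Using $\Gamma(f,g)^2\le w^2\Gamma g$ and replacing $g$ by $g/2$, we obtain
$$\gamma+\Gamma(g,w^2)+w^2\,\Gamma g\ge\tfrac1n\big(y+\Gamma(f,g)\big)^2 .$$
By density this holds for each $g\in W$.

Take $g=\alpha w^2+\beta f$ with $\alpha,\beta$ rational, and expand. At almost every point, the resulting inequality holds for all real $\alpha,\beta$ by continuity. Where $w>0$, choose $\alpha=-1/(2w^2)$ and $\beta=s/w^2$. This gives
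$$\gamma-G+s^2\ge\tfrac1n(y-x+s)^2 .$$
The choice $s=(y-x)/(n-1)$ yields (5). ∎

For $q>1$, put $F_q=0$ on $\{w=0\}$ and
$$F_q=w^{q-2}\Big[\Gamma(f,y)+(q-1)x^2+\frac{(y-x)^2}{n-1}\Big]\quad\text{on }\{w>0\}.$$

**Lemma 3 (gradient inequality).** *Let $f\in\mathcal A$, $q>1$ and $0<t\le t_0$. Then $F_q\in L^1$ and*
$$w^q\le q\eta\,L^q+J_t\big(w^q-qtF_q\big).\tag{6}$$
*Moreover, $y=0$ on $\{w=0\}$.*

For $q\le p$ we have $q\eta<1$. The curvature term $q\eta L^q$ can then be absorbed after taking the supremum.

*Proof.* Let $v=(w^2+\varepsilon)^{1/2}$ and $\phi=J_t\psi$, with $0\le\psi\in L^\infty$. Test (4) with $\phi v^{q-2}$, and then use (1) and (3):
$$\begin{aligned}\int\phi\,v^{q-2}\big[\Gamma(f,y)+\gamma+(q-2)\Gamma v\big]&\le-\frac1q\mathcal E(v^q,\phi)+\int\phi\,v^q\,d\kappa\\&\le\frac1{qt}\int(\phi-\psi)v^q+\frac\eta t\|v\|_\infty^q\int\psi .\end{aligned}\tag{7}$$

Let $\varepsilon\downarrow0$. The function $\Gamma v$ vanishes on $\{w=0\}$ and increases to $G\le\gamma$ on $\{w>0\}$. So $\gamma+(q-2)\Gamma v\ge0$. By (5), its limit on $\{w>0\}$ is at least $(q-1)x^2+(y-x)^2/(n-1)$. Also $v^{q-2}|\Gamma(f,y)|\le v^{q-1}|\nabla y|$.

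Fatou's lemma and dominated convergence therefore give
$$qt\int\phi F_q\le\int(\phi-\psi)w^q+q\eta L^q\int\psi .$$
The case $\psi=1$ shows that $F_q\in L^1$. The general case gives (6), by symmetry of $J_t$.

Finally, (7) with $\psi=1$ and $q=3/2$ shows that $\varepsilon^{-1/4}\int_{\{w=0\}}\gamma$ stays bounded. Hence $y^2\le n\gamma=0$ on $\{w=0\}$. ∎

## 4. Two linear estimates

**Lemma 4.** *We have $J_t(W\cap L^\infty)\subset\mathcal A$ for all $t>0$. There is $C_0=C_0(n,\delta)\ge1$ such that, for $0<t\le t_0$,*
$$\|\nabla J_tg\|_\infty\le C_0\,t^{-1/2}\|g\|_\infty\qquad(g\in L^\infty),\tag{8}$$
$$\|J_tg-g\|_\infty\le C_0\,t^{1/2}\|\nabla g\|_\infty\qquad(g\in\mathcal L).\tag{9}$$

*Proof.* Assume first that $t<t_*$ as well, and that $g\in\mathcal L$. Then $f=J_tg\in\mathcal A$. Put $\Lambda^2=\|J_t\Gamma g\|_\infty$. We claim that
$$\|\nabla J_tg\|_\infty+\sqrt t\,\|\Delta J_t^2g\|_\infty\le C\Lambda.\tag{10}$$

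If $L=0$ this is trivial. Otherwise let $q=\min(p,2)$. We have
$$t\,\Gamma(f,y)\ge w^2-w|\nabla g|,\qquad (q-1)x^2+\frac{(y-x)^2}{n-1}\ge cy^2 .$$
By Young's inequality,
$$w^q-qtF_q\le(1-q)w^q+qw^{q-1}|\nabla g|-ctL^{q-2}y^2\le|\nabla g|^q-ctL^{q-2}y^2 .$$
This also holds on $\{w=0\}$, where $y=0$. Now (6) and Jensen's inequality give
$$w^q+ctL^{q-2}(J_ty)^2\le q\eta L^q+\Lambda^q .$$
Hence $L\le C\Lambda$, and then $t(J_ty)^2\le C\Lambda^2$. This is (10).

Next apply $J_t$ to the identity $2t\,\Gamma f=t\Delta(f^2)+2f(g-f)$:
$$2t\,J_t\Gamma f=J_t(2fg-f^2)-f^2\le\|g\|_\infty^2 .$$
Using (10) once with $f$ in place of $g$, and once as it stands, we find
$$\|\nabla J_t^2g\|_\infty\le Ct^{-1/2}\|g\|_\infty,\qquad\|\Delta J_t^2g\|_\infty\le Ct^{-1/2}\|\nabla g\|_\infty .$$
These give (8) and (9), because the spectral theorem yields
$$tJ_tg=\int_0^tJ_s^2g\,ds,\qquad J_tg-g=\int_0^t\Delta J_s^2g\,ds .$$
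Estimate (8) extends to $g\in L^\infty$: approximate $g$ in $L^2$ by Lipschitz functions bounded by $\|g\|_\infty$.

It remains to remove the restriction $t<t_*$. For any $t>0$ and bounded $g$, the function $f=J_tg$ equals $J_s(f-s\Delta f)$. By (8) with $s$ small, it has bounded gradient. So $J_t(W\cap L^\infty)\subset\mathcal A$ for all $t$, and the argument above applies to every $t\le t_0$. ∎

Fix $K=24C_0$ and $r_0=\sqrt{t_0}/K$.

## 5. The Poincaré inequality: proof of (a)

Let $r\le r_0$, $B=B(o,r)$, $B^*=B(o,K^2r)$ and $t=K^2r^2$. We first show that every $g\in W$ with $0\le g\le1$ satisfies
$$\min\big\{m(B\cap\{g=0\}),\ m(B\cap\{g=1\})\big\}\le4t\int_{B^*}\Gamma g .\tag{11}$$

Put $b=\min\{1,d(o,\cdot)/(K^2r)\}$ and $\psi=2J_tb$. By (9), $|\psi-2b|\le\frac1{12}$. So $\psi\le\frac16$ on $B$ and $\psi\ge1$ outside $B^*$. Since $|g-J_tg|\le1$, the functions
$$\phi_\pm=\big(\pm(g-J_tg)-\psi\big)_+$$
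vanish outside $B^*$, and so do their gradients. For $\phi=\phi_\pm$, identity (1) gives
$$\int\phi^2+t\,\mathcal E(\phi,\phi)=\pm t\,\mathcal E(g,\phi)-2\int b\phi\le t\,\mathcal E(\phi,\phi)+\frac t4\int_{B^*}\Gamma g .$$
Hence $\int\phi_\pm^2\le\frac t4\int_{B^*}\Gamma g$.

By (8) and (SL), the oscillation of $J_tg$ on $B$ is at most $\frac1{12}$. So either $J_tg\le\frac7{12}$ on $B$, or $J_tg\ge\frac5{12}$ on $B$. In the first case $\phi_+\ge\frac14$ on $B\cap\{g=1\}$. In the second case $\phi_-\ge\frac14$ on $B\cap\{g=0\}$. This proves (11).

Now let $\varphi\in W$, let $a$ be a median of $\varphi$ on $B$, and let $h=(\varphi-a)_\pm$. For $k\in\mathbb Z$, apply (11) to $g=\min\{1,(2^{-k}h-1)_+\}$, which vanishes on at least half of $B$. Summing over $k$,
$$\int_Bh^2\le\sum_k4^{k+2}\,m\big(B\cap\{h\ge2^{k+1}\}\big)\le64t\sum_k\int_{B^*\cap\{2^k<h<2^{k+1}\}}\Gamma h\le64t\int_{B^*}\Gamma h .$$
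Adding the two signs gives $\int_B|\varphi-a|^2\le64K^2r^2\int_{B^*}\Gamma\varphi$. ∎

## 6. Volume growth: proof of (b)

Here $p>n-2$. Let $r\le r_0$, $t=(r/K)^2$ and $\chi=(1-d(o,\cdot)/r)_+$. Consider the positive contraction $Qh=J_t(\chi h)$ on $L^\infty$. Let $\sigma_*\in[1,\infty]$ be the radius of convergence of $\sum_k\sigma^k\|Q^k1\|_\infty$. For $0<\sigma<\sigma_*$, the bounded function $u=\sum_{k\ge0}\sigma^kQ^k1$ satisfies
$$u=1+\sigma Qu=J_t(1+\sigma\chi u),\qquad u\ge1 .\tag{12}$$
Lemma 4 gives $u\in\mathcal A$. By the chain rule and Lemma 2(ii), $f=\log u\in\mathcal A$.

**Step 1: a gradient bound sublinear in $\sigma$.** We have $y=Z-w^2$, where
$$Z=\frac{\Delta u}{u}=\frac{1-\sigma\chi-1/u}{t}\le\frac1t .$$
Since $\Gamma(f,-1/u)\ge0$ and $|\nabla\chi|\le t^{-1/2}$,
$$\Gamma(f,y)\ge-\sigma t^{-3/2}w-2w^2x .$$
Use $X^2\ge2kX-k^2$ with $k=w^2/p$, once for $X=x$ and once for $X=(x-y)/(n-1)$:
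$$(p-1)x^2+\frac{(y-x)^2}{n-1}\ge2k(px-y)-(p+n-2)k^2=2w^2x-\frac2p\,w^2Z+\frac{p-n+2}{p^2}\,w^4 .$$
The terms $2w^2x$ cancel in $F_p$. With $\omega=\sqrt t\,w$, Young's inequality gives
$$t^{p/2}\big(w^p-ptF_p\big)\le3\omega^p+p\sigma\omega^{p-1}-\frac{p-n+2}{p}\,\omega^{p+2}\le C(1+\sigma)^{(p+2)/3}.$$
By (6) and $p\eta<1$,
$$\sqrt t\,L\le C(1+\sigma)^\theta,\qquad\theta=\frac{p+2}{3p}<1 .\tag{13}$$

**Step 2: $\sigma_*$ is bounded.** Apply $J_t$ to $t\Delta f\le1-\sigma\chi$, and use (9) and (13):
$$\sigma J_t\chi\le1+f-J_tf\le1+C(1+\sigma)^\theta .$$
By (9) again, $J_t\chi\ge\chi-\frac1{24}\ge\frac12$ on $B(o,r/4)$. Since $\theta<1$, this forces $\sigma\le C$. Therefore $\sigma_*\le C$, and (13) becomes
$$|\nabla\log u|\le C/r\qquad\text{for all }\sigma<\sigma_* .\tag{14}$$

**Step 3: integrate the equation.** Put $\lambda=1-1/\|u\|_\infty$. Then $\sigma Qu=u-1\le\lambda u$, so $\sigma^kQ^k1\le\lambda^ku$ for all $k$. Hence $\sigma/\sigma_*\le\lambda$, and $\|u\|_\infty\to\infty$ as $\sigma\uparrow\sigma_*$.

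Let $U=\operatorname{ess\,sup}_{B(o,r)}u$. By (12), $\|u\|_\infty\le1+\sigma U$, so $U\to\infty$ too. For $R\ge r$, (14) and (SL) give $u\ge Ue^{-CR/r}$ on $B(o,R)$. Integrating (12) over $M$,
$$Ue^{-CR/r}\,V(o,R)\le\int u=m(M)+\sigma\int\chi u\le m(M)+CU\,V(o,r).$$
Divide by $U$ and let $\sigma\uparrow\sigma_*$. ∎

## 7. All scales: proof of (c)

We may assume $\rho\ge r_0$. Let $C'$ denote constants depending only on $n$, $\delta$ and $\rho^2/T$.

By (b), there is $N=N(n,\delta)\ge n$ with $V(o,2r)\le2^NV(o,r)$ for $r\le r_0$. Iterating gives doubling with dimension $N$ at scale $r_0$. Part (b) also gives $V(o,\rho)\le C'V(o,r_0)$, which extends doubling to scale $\rho$.

For Poincaré, let $r_0<r\le\rho$ and take a maximal $r_0/3$-separated set $\{z_i\}$ in $B(o,r)$. The balls $B(z_i,r_0/6)$ are disjoint and lie in $B(o,2r)$. By (b), each has measure at least $V(o,2r)/C'$, so there are at most $C'$ of them.

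Put $E=r^2\int_{B(o,(K^2+1)r)}\Gamma\varphi$. By (a) there are constants $a_i$ with $\int_{B(z_i,r_0)}|\varphi-a_i|^2\le CE$. If $B(z_i,r_0/3)$ meets $B(z_j,r_0/3)$, then it lies in $B(z_j,r_0)$, and so
$$|a_i-a_j|^2\,V(o,r)\le C'E .$$
The balls $B(z_i,r_0/3)$ cover the connected set $B(o,r)$. Chaining therefore gives the same bound for all pairs $i,j$. Summing over $i$ yields $\int_{B(o,r)}|\varphi-a_1|^2\le C'E$.

If $\delta=0$, then $\kappa=0$, and we may take $T=\rho^2$ for every $\rho$. This completes the proof of Theorem 1. ∎

## Appendix. The exponent for small $\delta$

**Proposition 5.** *If $(n+12)\delta<1$, then Theorem 1(c) holds with any $N>n/(1-\frac{n+12}2\delta)$. The constants then depend also on $N$.*

We use two published results that were not needed above.

- By [SV, Theorem 3.1], (3) implies $\int h^2d\kappa\le\eta\big(\mathcal E(h,h)+t_0^{-1}\int h^2\big)$ for $h\in W$.
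- By [St], doubling and Poincaré imply that $P_t=e^{t\Delta}$ has a kernel with $p_t(z,\cdot)\le C/V(z,\sqrt t)$ for $t\le t_0$. This applies by Theorem 1(c), since (SL) makes $d$ the intrinsic distance.

The computation follows the proof of concavity of entropy power [V].

*Proof.* Taking $\eta$ close to $\delta$, and increasing $n$ slightly if $n=1$, it suffices to treat $N=n/(1-\frac{n+12}2\eta)$.

Let $\varrho_0\in\mathcal A$ be a probability density bounded away from zero. By Lemmas 2 and 4, $\varrho=P_t\varrho_0$ and $f=\log\varrho$ lie in $\mathcal A$. Put
$$\mathcal S(t)=-\int\varrho f,\qquad I=\mathcal S'=\int\varrho w^2=-\int\varrho y,\qquad D=\int\varrho\gamma\ge\frac{I^2}n .$$
Differentiating and using (4),
$$I'=2\int\varrho\,\Gamma(f,y)+\mathcal E(w^2,\varrho)\le-2D+2\int\varrho w^2d\kappa .$$

Integration by parts gives $\int\varrho w^4=-\int_{\{w>0\}}\varrho w^2(y+2x)$. By (5), $(y+2x)^2\le(n+8)\gamma$. Hence $\int\varrho w^4\le(n+8)D$. Apply the form bound to $h=\sqrt{\varrho(w^2+\varepsilon)}$ and let $\varepsilon\to0$:
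$$\int\varrho w^2d\kappa\le\eta\Big(2D+\frac12\int\varrho w^4+\frac I{t_0}\Big)\le\eta\Big(\frac{n+12}2D+\frac I{t_0}\Big).$$
So $I'\le-\frac2NI\,(I-N\eta/t_0)$, which implies $I\le\frac N{2t}+\frac{N\eta}{t_0}$. For $r\le R\le r_0$ it follows that
$$\mathcal S(R^2)-\mathcal S(r^2)\le N\log(R/r)+N .\tag{15}$$
This extends to $\varrho_0=1_{B(o,r)}/V(o,r)$, by approximating with the normalizations of $J_\varepsilon\varrho_0+\varepsilon$.

For this $\varrho_0$, the kernel bound and doubling give $\mathcal S(R^2)\ge\log V(o,R)-C$.

For the upper bound, note that $\|P_tJ_tg-J_tg\|_\infty\le t\|\Delta J_tg\|_\infty$, so $\|P_tg-g\|_\infty\le3\|J_tg-g\|_\infty$. Applying (9) to truncations of $d(o,\cdot)$ gives $\int d(o,\cdot)P_{r^2}\varrho_0\le Cr$. For a large constant $\beta$, Jensen's inequality and Theorem 1(b) then yield
$$\mathcal S(r^2)\le\frac\beta r\int d(o,\cdot)\,P_{r^2}\varrho_0+\log\int e^{-\beta d(o,\cdot)/r}\le\log V(o,r)+C .$$
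By (15), $V(o,R)\le C(R/r)^NV(o,r)$. Larger scales follow as in Section 7. ∎
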